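\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\Int}{[\![0,p-1]\!]}

\title{An elementary approach to the dynamics of alternate base expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlier, Cisternino and Dajani proved that the greedy transformation $T_{\B}$ of an alternate base $\B=(\beta_0,\ldots,\beta_{p-1})$ has a unique absolutely continuous invariant probability measure, and that this measure is equivalent to the $p$-Lebesgue measure, ergodic, and of entropy $\frac1p\log(\beta_{p-1}\cdots\beta_0)$. We give a short proof that uses no result on interval maps. The expansions of $1$ define a stochastic matrix of size $p$. Its left fixed vector yields an explicit positive invariant density, and ergodicity holds because its right fixed vectors are constant. The entropy is found by counting intervals. We also recover the exactness of the compositions $T_{\beta_{p-1}}\circ\cdots\circ T_{\beta_0}$.
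\end{abstract}

\maketitle

\section{Introduction}

The greedy digits of a number in a real base $\beta>1$ are produced by the map $T_\beta\colon x\mapsto\beta x-\floor{\beta x}$ of $[0,1)$. R\'enyi~\cite{Renyi} showed that $T_\beta$ preserves an ergodic probability measure equivalent to the Lebesgue measure. Gelfond~\cite{Gelfond} and Parry~\cite{Parry} found that its density is proportional to $\sum_{n\ge0}\beta^{-n}\chi_{[0,T_\beta^n(1))}$, and Rokhlin~\cite{Rokhlin} proved that the system is exact, with entropy $\log\beta$.

In an alternate base, as introduced by Charlier and Cisternino~\cite{CC}, one uses $p$ real bases $\beta_0,\ldots,\beta_{p-1}$ cyclically. Charlier, Cisternino and Dajani~\cite{CCD} defined the corresponding greedy transformation $T_{\B}$ on $p$ copies of $[0,1)$. Their main theorem, which is Theorem~\ref{Thm:Main} below, gives the existence, uniqueness, ergodicity and entropy of an absolutely continuous invariant probability measure, and its equivalence with the Lebesgue measure. They first check that compositions of $\beta$-transformations fall under the theorem of Lasota and Yorke on piecewise convex maps~\cite{LY}. For the positivity of the resulting densities they refer to an argument of Dajani and Kalle~\cite{DK}. They then assemble $p$ such measures into one, and derive its entropy from the formulas of Rokhlin~\cite{Rokhlin} and Abramov~\cite{Abramov}. Recent work on related expansions~\cite{HKZ} also proceeds through the Lasota--Yorke theorem and a separate proof of positivity.

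The purpose of this note is to prove the theorem without any of these tools. We use a change of variable (Lemma~\ref{Lem:Branches}) and a $p\times p$ stochastic matrix $Q$ made from the digits of $1$. A positive solution of $cQ=c$ gives an invariant density which is visibly bounded above and away from $0$. An invariant set gives a solution of $Qm=m$, and the fact that $m$ is constant forces the set to be trivial. From ergodic theory we need only Birkhoff's theorem, for uniqueness, and the Kolmogorov--Sinai theorem, for the entropy. The case $p=1$ is not assumed.

Several ingredients have antecedents. Our density is a weighted version of that of Gelfond and Parry. For piecewise linear maps, finding such weights from a finite linear system is the method of Kopf~\cite{Kopf} and G\'ora~\cite{Gora}. A different series, indexed by non-full cylinders, is given in~\cite{DK} and applied to alternate bases in~\cite{DL}. The closest work is that of Suzuki~\cite{Suzuki1} on random $\beta$-transformations, a setting that contains $T_{\B}$. Lemma~\ref{Lem:Branches} is his key lemma, stated for sets. In the non-i.i.d.\ case he obtains explicit densities from it, provided that the bases are greater than $2$ or close to a suitable fixed base. Lemma~\ref{Lem:Distribution} is an analogue of his formula for eigenfunctionals in a single base~\cite[Proposition~4.2]{Suzuki2}. Matrices built from the $p$ expansions of $1$ serve algebraic purposes in~\cite{CCMP}, and the count of cylinders goes back to R\'enyi~\cite{Renyi}. What appears to be new is the use of the stochastic matrix $Q$ to obtain existence, equivalence and ergodicity together, for all bases greater than $1$.

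Section~\ref{Sec:Prelim} states the two classical theorems that we use. In Section~\ref{Sec:Alternate}, we recall the greedy algorithm and define $Q$. The main theorem is proved in Section~\ref{Sec:Dynamics}. Section~\ref{Sec:Compositions} is a complement, in which we recover the result on compositions that is the starting point of~\cite{CCD}.

\section{Preliminaries}
\label{Sec:Prelim}

We write $\N=\{0,1,2,\ldots\}$ and $\Int=\{0,\ldots,p-1\}$. The Lebesgue measure is denoted by $\lambda$, and the indicator function of a set $A$ by $\chi_A$.

Let $T$ be a measure preserving transformation of a probability space $(X,\mathcal F,\mu)$. The system is \emph{ergodic} if every $A\in\mathcal F$ with $T^{-1}(A)=A$ has measure $0$ or $1$. It is \emph{exact} if the same is true of every set in $\bigcap_{n\in\N}T^{-n}(\mathcal F)$, which is a stronger condition. In an ergodic system, Birkhoff's theorem~\cite[Theorem~1.14]{Walters} says that $\frac1n\sum_{k=0}^{n-1}\chi_A\circ T^k\to\mu(A)$ $\mu$-a.e., for each $A\in\mathcal F$. It has the following standard consequence.

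\begin{lemma}
\label{Lem:Unique}
If $(X,\mathcal F,\mu,T)$ is ergodic and $\rho$ is a $T$-invariant probability measure that is absolutely continuous with respect to $\mu$, then $\rho=\mu$.
\end{lemma}

\begin{proof}
The averages above tend to $\mu(A)$ $\rho$-a.e., and each of them has $\rho$-integral $\rho(A)$. By dominated convergence, $\rho(A)=\mu(A)$.
\end{proof}

The entropy $H_\mu(\xi)=-\sum_{C\in\xi}\mu(C)\log\mu(C)$ of a finite measurable partition $\xi$ satisfies
\begin{equation}
\label{Eq:H}
	-\log\max_{C\in\xi}\mu(C)\le H_\mu(\xi)\le\log\#\xi.
\end{equation}
We call $\xi$ a \emph{generator} if the partitions $\xi_n=\bigvee_{k=0}^{n-1}T^{-k}(\xi)$, $n\ge1$, together generate $\mathcal F$. In that case, the Kolmogorov--Sinai theorem~\cite[Theorem~4.18]{Walters} says that the entropy of the system is $\lim_{n\to\infty}\frac1nH_\mu(\xi_n)$.

\section{Alternate base expansions}
\label{Sec:Alternate}

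Fix an \emph{alternate base}, that is, a tuple $\B=(\beta_0,\ldots,\beta_{p-1})$ of $p\ge1$ real numbers greater than $1$. The indices of the bases, and those of all vectors and matrices of size $p$, are read modulo $p$. For $i\in\Z$ and $n\in\N$, put
\[
	B_{i,n}=\beta_i\beta_{i+1}\cdots\beta_{i+n-1},
\]
with $B_{i,0}=1$. Then $B_{i,n}\ge b^n$, where $b=\min_i\beta_i>1$.

\subsection{The greedy $\B$-transformation}

Let $X=\Int\times[0,1)$, with its Borel $\sigma$-algebra $\mathcal T_p$. For $A\in\mathcal T_p$ and $i\in\Z$, we write $A_i=\{x\colon(i\bmod p,x)\in A\}$. The \emph{$p$-Lebesgue measure} and the \emph{greedy $\B$-transformation} of $X$ are given by
\[
	\lambda_p(A)=\frac1p\sum_{i=0}^{p-1}\lambda(A_i)
	\qquad\text{and}\qquad
	T_{\B}(i,x)=\big((i+1)\bmod p,\,T_{\beta_i}(x)\big).
\]
In particular,
\begin{equation}
\label{Eq:Preimage}
	\big(T_{\B}^{-1}(A)\big)_i=T_{\beta_i}^{-1}(A_{i+1}).
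\end{equation}

For $t\in[0,1]$, the greedy algorithm started with the base $\beta_i$ produces \emph{digits} $a_{i,n}(t)\in\N$ and \emph{remainders} $r_{i,n}(t)\in[0,1]$ by
\[
	r_{i,0}(t)=t,\qquad
	a_{i,n}(t)=\floor{\beta_{i+n}r_{i,n}(t)},\qquad
	r_{i,n+1}(t)=\beta_{i+n}r_{i,n}(t)-a_{i,n}(t).
\]
Thus $T_{\B}^n(i,x)=((i+n)\bmod p,r_{i,n}(x))$ for $(i,x)\in X$. Since $\frac{a_{i,n}(t)}{B_{i,n+1}}=\frac{r_{i,n}(t)}{B_{i,n}}-\frac{r_{i,n+1}(t)}{B_{i,n+1}}$, we have
\begin{equation}
\label{Eq:Expansion}
	t=\sum_{n=0}^\infty\frac{a_{i,n}(t)}{B_{i,n+1}}.
\end{equation}
One step of the algorithm has the following counterpart for sets.

\begin{lemma}
\label{Lem:Branches}
Let $\beta>1$ and $t\in[0,1]$, and write $\beta t=a+r$ with $a\in\N$ and $r\in[0,1)$. For every Borel set $E\subseteq[0,1)$,
\[
	\lambda\big(T_\beta^{-1}(E)\cap[0,t)\big)
	=\frac{a\,\lambda(E)+\lambda\big(E\cap[0,r)\big)}{\beta}.
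\]
\end{lemma}

\begin{proof}
Multiplication by $\beta$ maps $T_\beta^{-1}(E)\cap[0,t)$ onto the disjoint union of the translates $k+E$, for the integers $0\le k<a$, and of $a+(E\cap[0,r))$.
\end{proof}

\subsection{The matrix of the expansions of $1$}

We take $t=1$ in~\eqref{Eq:Expansion} and group the terms according to their position modulo $p$. For $i,j\in\Int$, let
\[
	Q_{i,j}=\sum_{\substack{n\in\N\\ i+n+1\equiv j\ (\mathrm{mod}\ p)}}\frac{a_{i,n}(1)}{B_{i,n+1}}.
\]
The matrix $Q$ is nonnegative, its rows sum to $1$, and $Q_{i,i+1}\ge\floor{\beta_i}/\beta_i>0$. So it is an irreducible stochastic matrix. We include the proof of the two familiar properties that we need.

\begin{lemma}
\label{Lem:Q}
There is a row vector $c$ with positive entries such that $cQ=c$. Every real column vector $m$ such that $Qm=m$ is constant.
\end{lemma}

\begin{proof}
Since the rows sum to $1$, the matrix $Q-I$ is singular, so $vQ=v$ for some real row vector $v\ne0$. Put $c_i=|v_i|$. Then $c\le cQ$ entrywise, and both vectors have the same sum, hence $c=cQ$. As $c_{i+1}\ge c_iQ_{i,i+1}$ and $c\neq0$, all entries of $c$ are positive.

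If $Qm=m$, then $m_i$ is an average of the entries of $m$ in which $m_{i+1}$ has positive weight. So if $m_i$ is a greatest entry, then $m_{i+1}$ is one too, and $m$ is constant.
\end{proof}

\begin{example}
\label{Ex:13}
We take the running example of~\cite{CCD}, namely $\B=(\frac{1+\sqrt{13}}2,\frac{5+\sqrt{13}}6)$, for which $\beta_0^2=\beta_0+3$ and $\beta_1=1+\frac1{\beta_0}$. For $i=0$, the digits of $1$ are $20100\cdots$ and the nonzero remainders are $1,\beta_0-2,\frac1{\beta_0}$. For $i=1$, the digits are $1100\cdots$ and the nonzero remainders are $1,\frac1{\beta_0}$. Therefore
\[
	Q=\begin{pmatrix}0&1\\ \frac1{\beta_1}&\frac1{\beta_0\beta_1}\end{pmatrix},
\]
and we may take $c=(1,\beta_1)$.
\end{example}

\section{Dynamical properties of $T_{\B}$}
\label{Sec:Dynamics}

We treat in turn the invariant measure, the invariant sets and the entropy, and then collect the results.

\subsection{Invariant measure}

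Fix $c$ as in Lemma~\ref{Lem:Q}. For $j\in\Int$, define a non-increasing function on $[0,1)$ by
\begin{equation}
\label{Eq:Density}
	h_j=\sum_{n=0}^\infty\frac{c_{j-n}}{B_{j-n,n}}\,\chi_{[0,r_{j-n,n}(1))}.
\end{equation}
The term $n=0$ is the constant $c_j$, so $0<c_j\le h_j\le\frac b{b-1}\max_ic_i$. For $A\in\mathcal T_p$, let
\[
	\nu(A)=\sum_{j=0}^{p-1}\int_{A_j}h_j\,d\lambda
	\qquad\text{and}\qquad
	\mu_{\B}(A)=\frac{\nu(A)}{\nu(X)}.
\]
By the bounds on $h_j$, there is a constant $M\ge1$ such that
\begin{equation}
\label{Eq:Bounds}
	M^{-1}\lambda_p\le\mu_{\B}\le M\lambda_p.
\end{equation}

\begin{proposition}
\label{Pro:Invariant}
The transformation $T_{\B}$ preserves the probability measure $\mu_{\B}$.
\end{proposition}

\begin{proof}
Write $a_{i,n}$ and $r_{i,n}$ for $a_{i,n}(1)$ and $r_{i,n}(1)$. Substituting $j\equiv i+n$ in~\eqref{Eq:Density} gives
\[
	\nu(A)=\sum_{i=0}^{p-1}c_i\sum_{n=0}^\infty\frac{\lambda\big(A_{i+n}\cap[0,r_{i,n})\big)}{B_{i,n}}.
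\]
Hence, by~\eqref{Eq:Preimage} and Lemma~\ref{Lem:Branches},
\begin{align*}
	\nu\big(T_{\B}^{-1}(A)\big)
	&=\sum_{i=0}^{p-1}c_i\sum_{n=0}^\infty
	\frac{a_{i,n}\,\lambda(A_{i+n+1})+\lambda\big(A_{i+n+1}\cap[0,r_{i,n+1})\big)}{B_{i,n+1}}\\
	&=\sum_{j=0}^{p-1}(cQ)_j\,\lambda(A_j)+\Bigg(\nu(A)-\sum_{i=0}^{p-1}c_i\,\lambda(A_i)\Bigg).
\end{align*}
This equals $\nu(A)$ because $cQ=c$.
\end{proof}

\begin{example}
For the base of Example~\ref{Ex:13}, we have $1+\frac1{\beta_0\beta_1}=\frac3{\beta_0}$, and~\eqref{Eq:Density} becomes
\[
	h_0=1+\tfrac3{\beta_0}\chi_{[0,\frac1{\beta_0})}
	\qquad\text{and}\qquad
	h_1=\beta_1+\tfrac1{\beta_0}\chi_{[0,\beta_0-2)}.
\]
Up to normalization, $h_0$ is the density computed for this base in~\cite{CCD}.
\end{example}

\begin{remark}
The expression of the density in~\cite{CCD} comes from~\cite{Gora}. It involves a matrix with one row for each non-surjective branch of $T_{\beta_{p-1}}\circ\cdots\circ T_{\beta_0}$, and it assumes that $1$ is not an eigenvalue of that matrix. Formula~\eqref{Eq:Density} requires no hypothesis.
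\end{remark}

\subsection{Ergodicity}

The next lemma says that the measure of the part of an invariant set lying to the left of $t$ is obtained by putting weights in the expansion~\eqref{Eq:Expansion} of $t$.

\begin{lemma}
\label{Lem:Distribution}
Let $(E_n)_{n\in\N}$ be Borel subsets of $[0,1)$ with $E_n=T_{\beta_n}^{-1}(E_{n+1})$ for all $n$. Then, for all $i\in\N$ and $t\in[0,1]$,
\begin{equation}
\label{Eq:Distribution}
	\lambda\big(E_i\cap[0,t)\big)=\sum_{n=0}^\infty\frac{a_{i,n}(t)}{B_{i,n+1}}\,\lambda(E_{i+n+1}).
\end{equation}
\end{lemma}

\begin{proof}
After $N$ applications of Lemma~\ref{Lem:Branches}, the left-hand side becomes the sum of the first $N$ terms of the series and of $\lambda\big(E_{i+N}\cap[0,r_{i,N}(t))\big)/B_{i,N}$. The last quantity is at most $b^{-N}$.
\end{proof}

\begin{proposition}
\label{Pro:Ergodic}
If $A\in\mathcal T_p$ and $T_{\B}^{-1}(A)=A$, then $\lambda_p(A)$ is $0$ or $1$.
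\end{proposition}

\begin{proof}
By~\eqref{Eq:Preimage}, Lemma~\ref{Lem:Distribution} applies with $E_n=A_n$. For $t=1$, it says that the vector $m$ with entries $m_i=\lambda(A_i)$ satisfies $Qm=m$. By Lemma~\ref{Lem:Q}, all the sets $A_i$ have the same measure $\alpha=\lambda_p(A)$. Now~\eqref{Eq:Distribution} and~\eqref{Eq:Expansion} give
\[
	\lambda\big(A_0\cap[0,t)\big)=\alpha t\qquad\text{for all }t\in[0,1].
\]
A finite Borel measure is determined by its distribution function, so $\lambda(A_0\cap E)=\alpha\lambda(E)$ for every Borel set $E\subseteq[0,1)$. Taking $E=A_0$, we get $\alpha=\alpha^2$.
\end{proof}

\subsection{Entropy}

Let $\mathcal C_{i,n}$ be the partition of $[0,1)$ according to the values of the first $n$ digits $a_{i,0},\ldots,a_{i,n-1}$. Its (nonempty) elements are called \emph{cylinders}.

\begin{lemma}
\label{Lem:Cylinders}
Each $J\in\mathcal C_{i,n}$ is an interval, which $r_{i,n}$ maps affinely, with slope $B_{i,n}$, onto an interval $[0,t)$ with $0<t\le1$. In particular, $\lambda(J)\le1/B_{i,n}$. Moreover, $\#\mathcal C_{i,n}\le(n+1)B_{i,n}$.
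\end{lemma}

\begin{proof}
This is clear for $n=0$. Assume it for $n$, and let $J\in\mathcal C_{i,n}$. The map $\beta_{i+n}r_{i,n}$ sends $J$ affinely onto $[0,s)$, where $s=B_{i,n+1}\lambda(J)$. The integers cut $[0,s)$ into $\ceil s\le s+1$ intervals of the form $[a,a+t)$, with $a\in\N$ and $0<t\le1$. Their preimages in $J$ are the cylinders of $\mathcal C_{i,n+1}$ contained in $J$, and on such a cylinder $r_{i,n+1}=\beta_{i+n}r_{i,n}-a$. This proves the first claim for $n+1$. Summing $s+1$ over all $J$, we get $\#\mathcal C_{i,n+1}\le B_{i,n+1}+\#\mathcal C_{i,n}\le(n+2)B_{i,n+1}$.
\end{proof}

\begin{proposition}
\label{Pro:Entropy}
The system $(X,\mathcal T_p,\mu_{\B},T_{\B})$ has entropy $\frac1p\log P$, where $P=\beta_{p-1}\cdots\beta_0$.
\end{proposition}

\begin{proof}
Let $\xi$ be the partition of $X$ into the sets $\{i\}\times J$ with $i\in\Int$ and $J\in\mathcal C_{i,1}$. Then $\xi_n$ consists of the sets $\{i\}\times J$ with $J\in\mathcal C_{i,n}$. These are intervals of length at most $b^{-n}$, so $\xi$ is a generator. We have $B_{i,kp}=P^k$ for all $i$. By Lemma~\ref{Lem:Cylinders} and~\eqref{Eq:Bounds}, the partition $\xi_{kp}$ has at most $p(kp+1)P^k$ elements, each of measure at most $MP^{-k}$. So~\eqref{Eq:H} gives
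\[
	k\log P-\log M\le H_{\mu_{\B}}(\xi_{kp})\le k\log P+\log\big(p(kp+1)\big).
\]
It remains to divide by $kp$ and let $k\to\infty$.
\end{proof}

We have reached the theorem of Charlier, Cisternino and Dajani.

\begin{theorem}
\label{Thm:Main}
For every alternate base $\B=(\beta_0,\ldots,\beta_{p-1})$, exactly one $T_{\B}$-invariant probability measure on $\mathcal T_p$ is absolutely continuous with respect to $\lambda_p$, namely $\mu_{\B}$. It is equivalent to $\lambda_p$, and the system $(\Int\times[0,1),\mathcal T_p,\mu_{\B},T_{\B})$ is ergodic, with entropy $\frac1p\log(\beta_{p-1}\cdots\beta_0)$.
\end{theorem}

\begin{proof}
The measure $\mu_{\B}$ is invariant by Proposition~\ref{Pro:Invariant} and equivalent to $\lambda_p$ by~\eqref{Eq:Bounds}. It is therefore ergodic by Proposition~\ref{Pro:Ergodic}, and unique by Lemma~\ref{Lem:Unique}. Proposition~\ref{Pro:Entropy} gives its entropy.
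\end{proof}

The versions of this theorem for the extended greedy transformation, the lazy transformation and the $\B$-shift are deduced from it in~\cite{CCD} by explicit isomorphisms, and those deductions need no change.

\section{Compositions of $\beta$-transformations}
\label{Sec:Compositions}

In~\cite{CCD}, the measure $\mu_{\B}$ is defined by averaging the invariant measures of the compositions $S_i=T_{\beta_{i+p-1}}\circ\cdots\circ T_{\beta_i}$. We did not need these maps above. We now show that this description of $\mu_{\B}$, together with the properties of the maps $S_i$ on which it rests, also follows from our lemmas. For $i\in\Z$ and a Borel set $E\subseteq[0,1)$, let
\[
	\mu_{\B,i}(E)=p\,\mu_{\B}(\{i\bmod p\}\times E),
\]
so that $\mu_{\B}(A)=\frac1p\sum_{i=0}^{p-1}\mu_{\B,i}(A_i)$. The last step in the proof of exactness below is the classical argument known as Knopp's lemma.

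\begin{theorem}
For each $i\in\Int$, the measure $\mu_{\B,i}$ is the only $S_i$-invariant probability measure that is absolutely continuous with respect to $\lambda$. Its density is non-increasing and lies between $M^{-1}$ and $M$. With this measure, $S_i$ is exact and has entropy $\log(\beta_{p-1}\cdots\beta_0)$.
\end{theorem}

\begin{proof}
Proposition~\ref{Pro:Invariant} and~\eqref{Eq:Preimage} give
\begin{equation}
\label{Eq:Push}
	\mu_{\B,n+1}=\mu_{\B,n}\circ T_{\beta_n}^{-1}\qquad\text{for all }n.
\end{equation}
So these measures have the same total mass, which must be $1$, and $\mu_{\B,i}$ is $S_i$-invariant. Its density is a multiple of $h_i$, and the bounds come from~\eqref{Eq:Bounds}. For the rest of the proof we may shift the base and assume that $i=0$. We regard the maps $r_{0,n}=T_{\beta_{n-1}}\circ\cdots\circ T_{\beta_0}$ as maps of $[0,1)$. They are surjective, and $r_{0,kp}=S_0^k$.

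Suppose that $\mu_{\B,0}(E)>0$ and that, for every $k$, the set $E$ is the preimage of a Borel set under $S_0^k$. Given $n$, we take $kp\ge n$ and find that $E=r_{0,n}^{-1}(E_n)$ for some Borel set $E_n\subseteq[0,1)$. The surjectivity of $r_{0,n}$ implies $E_n=T_{\beta_n}^{-1}(E_{n+1})$. By~\eqref{Eq:Push}, $\mu_{\B,n}(E_n)=\mu_{\B,0}(E)$, so $\lambda(E_n)\ge\delta$ for all $n$, where $\delta=\mu_{\B,0}(E)/M>0$. Then~\eqref{Eq:Distribution} and~\eqref{Eq:Expansion} give $\lambda(E_n\cap[0,t))\ge\delta t$ for all $n$ and $t$. By Lemma~\ref{Lem:Cylinders}, it follows that $\lambda(E\cap J)\ge\delta\lambda(J)$ for all $n$ and all $J\in\mathcal C_{0,n}$. Every point lies in arbitrarily short intervals of this kind, so $[0,1)\setminus E$ has no density point. By the Lebesgue density theorem, it is a null set. This proves exactness, and uniqueness follows from Lemma~\ref{Lem:Unique}.

Finally, $\mathcal C_{0,p}$ is a generator for $S_0$, with $k$-th refinement $\mathcal C_{0,kp}$. The latter has at most $(kp+1)P^k$ elements, each of measure at most $MP^{-k}$. By~\eqref{Eq:H}, the entropy of $S_0$ is $\log P$.
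\end{proof}

\end{document}
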